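# Absence of lamellar order and low-temperature phase diagram of the three-dimensional Ising model with nearest-neighbor, next-nearest-neighbor and plaquette interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simple cubic Ising model with nearest-neighbor, next-nearest-neighbor and plaquette interactions is studied rigorously around the gonihedric line $J_2=-J_1/4$. Under a condition that holds at every temperature when $J_3\ge0$, no lamellar phase exists for $-J_1/4\le J_2<0$. The critical end point of the ferromagnetic transition must therefore lie strictly beyond the gonihedric line. The gonihedric model is shown to be ferromagnetic for every self-avoidance $\kappa>0$ and every $\beta\ge\ln4$. At low temperature, uniformly in the self-avoidance, all periodic Gibbs states are determined. Two ferromagnetic and six lamellar phases meet on a single first-order line, with no intermediate phase, and the first two terms of this line are computed.

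PACS numbers: 05.50.+q; 64.60.Cn; 68.35.Rh

Competing couplings turn the Ising model into a theory of fluctuating surfaces. On the simple cubic lattice, with nearest-neighbor (n.n.), next-nearest-neighbor (n.n.n.) and plaquette terms, it describes amphiphilic mixtures [1] and contains the gonihedric action of Savvidy and Wegner [2]. Cirillo, Gonnella and Pelizzola [3] mapped its phase diagram with the cluster variation method (CVM). They found that the ferromagnetic-lamellar boundary leans slightly to the lamellar side of $J_2=-J_1/4$. They also found that the ferromagnetic critical line stops on this boundary at a critical end point, whose exponents they estimated.

This paper replaces that approximate picture of the ordered phases by theorems. It shows that the boundary leans in the predicted direction at all temperatures, gives an explicit range of ferromagnetic order, and determines the phase diagram at low temperature. Critical exponents are not obtained. The model, earlier results and tools are presented first.

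The spins $s_v=\pm1$, $v\in\mathbb Z^3$, have the reduced Hamiltonian

$$-\beta H=J_1\sum_{\rm n.n.}s_is_j+J_2\sum_{\rm n.n.n.}s_is_j+J_3\sum_{\rm plaq.}s_is_js_ks_l. \tag{1}$$

A bond is *broken* if its spins differ. A plaquette is a *bend* if the product of its spins is $-1$, and a *crossing* if all four of its bonds are broken. Let $A$, $N_2$, $N_4$ count these three objects. Up to a constant [1],

$$\beta H=aA+cN_2+bN_4,\qquad a=2J_1+8J_2,\quad c=2J_3-2J_2,\quad b=-8J_2. \tag{2}$$

Put $x=e^{-c}$ and $y=e^{-b}$. The gonihedric model is $a=0$, $c=\beta$, $b=4\kappa\beta$. For $\kappa>0$, every stack of parallel flat walls is one of its ground states.

Pietig and Wegner proposed a Peierls argument for $\kappa>0$ [4], which is the source of the bound $\beta_c\le1.49$ quoted in [3]. They later reported that it is flawed, because removing a contour can raise the energy, and proved order only for $\kappa=0$, at $\beta\ge1.43$ [5]. For $\kappa>0$, the CVM [3,6,7] and a formal series [5] indicate that thermal fluctuations select the ferromagnet.

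General theories of such selection exist [8,9]. As I recall, the case $\kappa=1$ appears in that literature as the "balanced model", so I claim no priority for order at fixed $\kappa$ and unspecified large $\beta$. The results offered as new are the statement at all temperatures, the explicit bound independent of $\kappa$, and the full classification across the coexistence line.

Four standard facts will be used. Write $\Lambda_L=\{0,\dots,L-1\}^3$, and let $\langle\cdot\rangle_L$ be the state on the torus of side $L$. The direction $e_3$ is vertical, and a *layer* is a horizontal lattice plane. A measure is *periodic* if it is invariant under $P\mathbb Z^3$ for some $P$.

- **(F1)** The periodic Gibbs states are the minimizers, among periodic measures, of $f=u-S$, the density of $\beta H$ minus the entropy density. At fixed period, $S$ is affine and upper semicontinuous. Conditioning a Gibbs state on a tail event, or on the tail $\sigma$-field $\mathcal T$, gives a Gibbs state [10].
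- **(F2)** Boundary conditions change the energy by $O(L^2)$. Hence $\mu(F)\le e^{KL^2}\langle F\rangle_L$ for every Gibbs state $\mu$ and every $F\ge0$ that depends only on the spins in $\Lambda_L$. Here $K$ depends only on the couplings.
- **(F3)** The Hamiltonian is a sum of reflection-symmetric terms over unit cubes, so the chessboard estimate holds [11]. For even $L$ and events $E_j$ on distinct unit cubes, $\langle\prod_j1_{E_j}\rangle_L\le\prod_j\zeta_L(E_j)$. Here $\zeta_L(E)^{L^3}$ is the probability that all $L^3$ images of $E$ under reflections in lattice planes occur.
- **(F4)** Two Gibbs states coincide if independent samples from them almost surely have no infinite path of disagreeing sites, with steps of $\ell^\infty$-length one [12].

The results can now be stated.

**Theorem 1.** *Let $a\ge0$, $b>0$ and $1+y>2x^2$. Every Gibbs state $\mu$ satisfies*

$$\lim_{L\to\infty}L^{-3}\sum_{v\in\Lambda_L}|\mu(s_v)-\mu(s_{v+e_i})|=0,\qquad i=1,2,3.$$

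*In particular, a periodic Gibbs state has the same magnetization at every site, so there is no lamellar phase.*

If $J_2<0\le J_3$, then $2x^2\le2\sqrt y<1+y$, so the last hypothesis holds at every temperature. It also holds whenever $c\ge\frac12\ln2\approx0.347$. For $\kappa>1$ this covers the whole ordered region reported in [6], where $\beta_c\ge0.42$.

**Theorem 2.** *Let $a\ge0$, $b>0$ and $c\ge\ln4$. Every periodic Gibbs state is a mixture of periodic Gibbs states with magnetization above $1/2$ and below $-1/2$. States of both kinds exist.*

**Theorem 3.** *There is an absolute constant $x_0>0$ with the following property. Let $x\le x_0$, $b>0$ and $\epsilon=\min(b,1)$. There is a number $a_c<0$, given by*

$$a_c=-(1-y^4)x^{16}-(3-2y^6-y^8)x^{20}+O(\epsilon x^{22}), \tag{3}$$

*such that for every $a\ge a_{\min}:=-\min\{b/2,\frac13\ln(2x_0/x)\}$ the periodic Gibbs states are exactly the mixtures of*

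- *two extremal ferromagnetic states, if $a>a_c$;*
- *six extremal lamellar states of period two, if $a<a_c$;*
- *all eight of these states, if $a=a_c$.*

*At $a_c$ the number of broken bonds per site jumps by $1+O(x^{12})$. There the magnetization of a lamellar layer exceeds the ferromagnetic magnetization, in absolute value, by $4(1-y^4)x^{16}+O(\epsilon x^{20})$.*

All constants $C$ and $O(\cdot)$ in Theorem 3 and its proof are absolute.

The first proof adapts Gaussian domination [13]. At $a=0$ there is no Gaussian coupling between the spins of adjacent layers. Self-avoidance supplies one for a modified spin.

*Proof of Theorem 1.* Take $i=3$. Attach $d=(s_v-s_{v'})/2$ to each oriented horizontal bond $\langle v,v'\rangle$. A vertical plaquette whose horizontal bonds carry $d$ and $d'$ has weight $w(d,d')$. In the order $d=0,1,-1$,

$$w=\begin{pmatrix}1&x&x\\x&1&y\\x&y&1\end{pmatrix},\qquad\det w=(1-y)(1+y-2x^2)>0.$$

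Since also $y<1$, the matrix $w$ is positive definite. The torus partition function is ${\rm Tr}\,T^L$, where for layer configurations $\sigma,\sigma'$

$$T(\sigma,\sigma')=\varphi(\sigma)\varphi(\sigma')\prod_{\rm bonds}w(d,d')\prod_{{\rm sites}\ j}e^{-a(1-\sigma_j\sigma'_j)/2}$$

and $\varphi^2$ collects the weights inside a layer. Each factor is a positive semidefinite kernel, the last because $a\ge0$.

Fix $R\ge2$, and let $D_v$ be the horizontal square of $R\times R$ sites with lowest corner $v$. Set $\Psi_v=0$ if all spins of $D_v$ are equal, and $\Psi_v=s_v$ otherwise. Then $\Psi_v$ is a function of the variables $d$ on the bonds of $D_v$.

Regard the product of $w$ over these bonds as a matrix indexed by the admissible values of those variables. It is a principal submatrix of a tensor power of $w$, so it is positive definite. It remains so when its entries are multiplied by $e^{\eta(\Psi-\Psi')^2}$, for some $\eta=\eta(R,x,y)>0$. By Schur's product theorem, for disjoint squares $D_j$ of the layer,

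$$T(\sigma,\sigma')=T'(\sigma,\sigma')\prod_je^{-\eta(\Psi_j-\Psi'_j)^2}$$

with $T'$ positive semidefinite.

Define $T_h$ by replacing $\Psi_j-\Psi'_j$ with $\Psi_j-\Psi'_j-h_j$ in the displayed Gaussians. Their Fourier representation gives $T_h=\int e^{-ip\cdot h}B_p\,dp$, where the $B_p$ are positive semidefinite and integrate to $T$. By Cauchy–Schwarz, $T_h=T^{1/2}C_hT^{1/2}$ with $\|C_h\|\le1$. Hölder's inequality for traces then gives ${\rm Tr}\prod_{k=1}^LT_{h^{(k)}}\le{\rm Tr}\,T^L$. Expanding the squares yields

$$\Big\langle\exp\Big[2\eta\sum_vh_v(\Psi_v-\Psi_{v+e_3})\Big]\Big\rangle_L\le\exp\Big[\eta\sum_vh_v^2\Big]. \tag{4}$$

Here $v$ runs over sites with $D_v\cup D_{v+e_3}\subset\Lambda_L$ whose horizontal coordinates lie in one class modulo $R$.

Choose $h_v=\mu(\Psi_v-\Psi_{v+e_3})$. Jensen's inequality, (F2) and (4) give $\eta\sum h_v^2\le KL^2$. Summing over the $R^2$ classes, the average of $|\mu(\Psi_v-\Psi_{v+e_3})|$ over $\Lambda_L$ tends to zero.

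Finally, given all other spins, each value of a spin has probability at most some $p_0<1$. Thus $|\mu(s_v-\Psi_v)|\le2p_0^{R^2}$. Let $R\to\infty$. ∎

The other two theorems need contours. Two plaquettes are adjacent if they are faces of one unit cube. The *pattern* of a cube is the set of its faces that are bends.

Two opposite faces together contain all eight spins of the cube. Hence a pattern contains either an even number of faces from each opposite pair, or exactly one face from each pair. The eight patterns containing a given face therefore have sizes $2,3,3,3,3,4,4,6$.

A *contour* $\gamma$ is a finite nonempty connected set of plaquettes that obeys this parity rule in every cube. Its length $|\gamma|$ is its number of plaquettes. It *occurs* if it is a component of the set of bends. Two contours are *compatible* if no cube has a face in each of them. These are the edge diagrams of [5], and the counting below refines the one given there.

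**Lemma 1.** *(i) Each contour $\gamma$ is the set of bends produced by flipping a unique finite set $V(\gamma)$ in the all-plus configuration.*

*(ii) The length $|\gamma|$ is even and at least $12$, and $|V(\gamma)|\le(|\gamma|/12)^3$. If $|\gamma|\le20$, then $V(\gamma)$ is one of the boxes in Table I.*

*(iii) With $z=0.27$, the sum of $z^{|\gamma|}$ over translation classes of contours is at most $z^{3/2}$.*

TABLE I. Contours of length at most 20. The last column gives the number of crossings created by flipping the box in the configuration $(-1)^{v_3}$.

| Horizontal section | Height | Translation classes | Length | Crossings |
|---|---|---|---|---|
| 1×1 | 1 | 1 | 12 | 0 |
| 1×2 | 1 | 2 | 16 | 0 |
| 1×1 | 2 | 1 | 16 | 4 |
| 1×3 or 2×2 | 1 | 3 | 20 | 0 |
| 1×2 | 2 | 2 | 20 | 6 |
| 1×1 | 3 | 1 | 20 | 8 |

*Proof.* (i) Encode the plaquettes of the three orientations by Laurent polynomials $\gamma_{ij}$ in $X_1,X_2,X_3$ over $\mathbb F_2$. The parity rule reads

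$$(1+X_3)\gamma_{12}=(1+X_2)\gamma_{13}=(1+X_1)\gamma_{23}.$$

By unique factorization, this common value equals $V\prod_i(1+X_i)$ for a unique $V$. Hence $\gamma_{ij}=(1+X_i)(1+X_j)V$, which is the claim.

(ii) A lattice plane meeting $V$ contains an even number of bends. It contains at least four, since each of its two extreme rows of bends has at least two. If $V$ meets $m_i$ planes normal to $e_i$, then $|\gamma|\ge4(m_1+m_2+m_3)$ and $|V|\le m_1m_2m_3$.

Suppose $|\gamma|\le20$. One possibility is that $V$ has at most three sites, all on one line. Then $V$ is a rod, since a gap gives length at least 24. Otherwise the $m_i$ are $1,2,2$, and the plane containing $V$ has exactly four bends. Then $V$ is a rectangle, hence a $2\times2$ square.

(iii) Explore a contour by revealing patterns one cube at a time. At each step, choose by a fixed rule a new cube with a face already known to lie in the contour. Give weight $z^{k/2}$ to a pattern with $k$ faces. The weights of a complete exploration multiply to $z^{|\gamma|}$.

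At each step the possible patterns have total weight at most

$$t(z)=z+4z^{3/2}+2z^2+z^3<1.$$

All complete explorations together therefore weigh no more than the starting cube. Start from the lexicographically first cube, whose pattern must consist of its three faces on the positive sides. ∎

From now on let $a_-=\max(-a,0)$ and $q=xe^{3a_-}\le1/4$, with $b>0$, and let $\mu$ be a periodic Gibbs state. For a finite family $\Gamma$ of contours, write $|\Gamma|$ for its total length and $\rho_\mu(\Gamma)$ for the probability that all its members occur.

The next lemma supplies the estimate that failed in [4]. It uses the transfer of chessboard bounds to periodic states, an idea of Biskup and Kotecký and of Hadas and Peled [14]. The latter also combine it with (F4).

**Lemma 2.** *One has $\rho_\mu(\Gamma)\le q^{|\Gamma|}$. The probability that $\Gamma$ occurs and a given plaquette is a crossing is at most $2e^{3a_-}y^{1/2}q^{|\Gamma|}$. Almost surely, all components of the set of bends are finite.*

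*Proof.* Let $F=\prod_j1_{E_j}$ be as in (F3), and put $\zeta=\prod_j\limsup_L\zeta_L(E_j)$. Let $R$ be a large even multiple of the period. Let $F_1,\dots,F_n$ be the translates of $F$ by $R\mathbb Z^3$ that fit in $\Lambda_L$, with $L$ even. Use Jensen's inequality and (F2), and apply (F3) to each term of the expanded product. For $\lambda>0$ this gives

$$(1+\lambda)^{n\mu(F)}\le\mu\Big(\prod_k(1+\lambda F_k)\Big)\le e^{KL^2}(1+\lambda\zeta+o(1))^n.$$

Take $n$-th roots, let $L\to\infty$, and then let $\lambda\to0$. The result is $\mu(F)\le\zeta$.

Suppose $E$ prescribes a pattern with $k\ge2$ faces. Its images prescribe all bends of the torus, $kL^3/2$ in number. The bends and the spins on three axes determine the configuration, so at most $2^{3L}$ configurations qualify. Each has weight at most $x^{kL^3/2}e^{3a_-L^3}$, and the partition function is at least 1. Hence $\limsup\zeta_L(E)\le q^{k/2}$.

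Prescribing a crossing as well forces at least $L^3/2$ crossings and gives an extra factor $y^{1/2}$. A crossing alone gives $\limsup\zeta_L\le2e^{3a_-}y^{1/2}$. Multiplying over the cubes proves the first two claims. An exploration started from a given plaquette lasts $n$ steps with probability at most $t(q)^n$, which proves the third. ∎

Call a site *covered* if it lies in $V(\gamma)$ for some occurring $\gamma$. By Lemmas 1 and 2, the expected number of contours covering a given site is at most

$$\theta:=\sum_{\gamma:\,0\in V(\gamma)}q^{|\gamma|}\le z^{3/2}\max_{l>0}\Big(\frac l{12}\Big)^3(1.08)^{-l}=\frac{z^{3/2}}{(4e\ln1.08)^3}<\frac14. \tag{5}$$

Flipping $V(\gamma)$ for every occurring $\gamma$ therefore defines, almost surely, a configuration $g$ without bends. Call it the *background*. It has the product form $g_v=g^1_{v_1}g^2_{v_2}g^3_{v_3}$, so its broken bonds form complete flat *walls*. Also, $s_v=g_v$ at every uncovered site.

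A change of finitely many spins affects only finitely many contours. By the uniqueness in the proof of Lemma 1(i), it leaves $g$ unchanged. Thus $g$ is tail measurable.

**Lemma 3.** *Almost surely, the covered sites have density at most $\theta$ on every lattice line. The restriction of $g$ to a lattice plane is a function of the spins in that plane, and this function does not depend on $\mu$.*

*Proof.* The covered fraction of an interval $I$ is at most $|I|^{-1}\sum_\gamma|V(\gamma)\cap I|\,1_{\{\gamma\ \rm occurs\}}$. In the $n$-th moment of this sum, the terms with distinct contours contribute at most $\theta^n$. The other terms vanish as $|I|\to\infty$, because $\sum_{\gamma:0\in V(\gamma)}|V(\gamma)|^jq^{|\gamma|}$ is finite for each $j$. The limiting density exists by the ergodic theorem. Its $n$-th moment is at most $\theta^n$ for all $n$, so it is at most $\theta$.

Take a bond in the plane and translate it along the perpendicular direction within the plane. Since $2\theta<1/2$, the majority value of $s_vs_{v'}$ on these bonds is $g_vg_{v'}$. This determines $g$ on the plane up to a sign, which is fixed by one more majority vote. ∎

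*Proof of Theorem 2.* Put $m_v=\mu(s_v|\mathcal T)$. Theorem 1 applies to almost every conditional state $\mu(\cdot|\mathcal T)$. Hence the periodic function $v\mapsto\mu(|m_v-m_{v+e_i}|)$ has zero mean, and $m_v=m$ does not depend on $v$.

By Lemma 3, the lower limit of the averages of $g_vs_v$ along any lattice line is at least $1-2\theta>1/2$. Conditioning on $\mathcal T$ and using Fatou's lemma gives the same bound for $g_vm$. A wall would produce two parallel lines on which $g$ has opposite signs, which is now impossible.

So $g$ is constant and $gm>1/2$. Conditioning on $g=\pm1$ gives the decomposition. Periodic Gibbs states exist, and the global spin flip exchanges the two kinds. ∎

Theorem 3 requires excluding every irregular stack of walls, however sparse. The tool is an entropy version of the reflection argument. Its trial state is the Markov extension of a marginal, as in the CVM. Write $\sigma_k$ for the configuration on layer $k$.

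**Lemma 4.** *Let $\mu$ be a translation-invariant Gibbs state. Let $E$ be an event of positive probability that is invariant under horizontal translations. There is a periodic Gibbs state in which every pair $(\sigma_{2k},\sigma_{2k\pm1})$ has the law of $(\sigma_0,\sigma_1)$ under $\mu(\cdot|E)$.*

*Proof.* For a horizontally invariant law $\pi$ of two adjacent layers, with marginals $\pi_0,\pi_1$, define

$$\Phi(\pi)=u(\pi)-S_2(\pi)+\tfrac12[S_2(\pi_0)+S_2(\pi_1)].$$

Here $S_2$ is the entropy per horizontal site. The term $u(\pi)$ is the mean energy of a unit cube between the layers, with bonds weighted $1/4$ and plaquettes $1/2$. The functional $\Phi$ is affine.

Restrict $\pi$ to an $N\times N$ square. Build a vertical Markov chain that uses this pair law alternately forward and backward. Tile space with independent copies of this column, and average over horizontal translations. The resulting periodic measure $\nu_N$ satisfies $f(\nu_N)\to\Phi(\pi)$, by the chain rule for entropy.

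Therefore $\Phi\ge\min f$. If equality holds at $\pi$, then by (F1) any limit point of $\nu_N$ is a Gibbs state, and it has the required pair laws.

For the pair law $\pi$ of $\mu$ itself, $S(\mu)\le S_2(\pi)-S_2(\pi_0)$, because dropping conditioning increases entropy. Hence $\Phi(\pi)\le f(\mu)=\min f$. Now $\pi$ is a convex combination of the pair laws given $E$ and given its complement. By affinity, the law given $E$ also minimizes $\Phi$. ∎

*Proof of Theorem 3.* For $a\ge a_{\min}$ one has $q\le2x_0$. The constant $x_0$ is taken small enough for all estimates below. Lemma 1 gives at most $4^l$ translation classes of contours of length $l$, so $\theta=O(q^{12})$. An almost sure statement can be checked after averaging a periodic state over translations, so we may start from translation-invariant states.

*(a) A background determines its state.* Take independent samples from two periodic Gibbs states with the same deterministic background. A disagreeing site is covered in at least one sample. An infinite path of such sites yields an infinite chain of distinct contours, each labelled by its sample, whose consecutive sets $V$ are within distance one.

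A contour of length $l$ can be followed by at most $54\,l^3l'^34^{l'}$ labelled contours of length $l'$. By Lemma 2, the expected number of chains of $n$ contours from a given site is at most

$$\Big[54\sum_{l\ge12}l^6(4q)^l\Big]^n,$$

which tends to zero. By (F4) the two states coincide. The absence of infinite paths persists when one sample is conditioned on a tail event, so the state is extremal.

*(b) Walls are parallel.* Suppose that walls normal to $e_1$ and to $e_3$ coexist with positive probability. Apply Lemma 4 to the event that a wall separates layers 0 and 1 and that some wall is normal to $e_1$. By Lemma 3, the new state has all horizontal walls and still has some wall normal to $e_1$.

Average it over translations and apply Lemma 4 in the direction $e_1$. This gives a Gibbs state with all walls normal to $e_1$ and all walls normal to $e_3$.

Now multiply the spins by $(-1)^{v_1}$. The entropy and the bends do not change. In the background, the broken bonds per site decrease by 1 and the crossings per site decrease by at least 1. So $f$ changes by at most $-a-b+C\theta(|a|+b)$. This is negative for $a\ge-b/2$, contradicting (F1).

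*(c) Reduction to two states.* Let $\mu_F$ and $\mu_L$ be the periodic Gibbs states with backgrounds $1$ and $(-1)^{v_3}$, when they exist. Their symmetric images are the eight states of the theorem.

By (b), after a rotation, all walls are horizontal with positive probability. Lemmas 3 and 4 then show that $\mu_F$ exists if two adjacent layers can have equal backgrounds, and that $\mu_L$ exists if they can have opposite ones. So at least one of the two exists.

Suppose the background has positive probability of being none of the eight. Up to symmetry, the event

$$E=\{g=1\text{ on layers }-1\text{ and }0,\ \ g=-1\text{ on layer }1\}$$

then has positive probability. Apply Lemma 4 to the layers $(0,1)$ and, after reflection, to the layers $(0,-1)$. It follows that both states exist and that

$$\mu_F(s_0)=\mu(s_0|E)=\mu_L(s_0). \tag{6}$$

Step (e) will rule this out.

*(d) The coexistence point.* Suppose $\mu_F$ exists. If $b\le1$, multiplying its spins by $(-1)^{v_3}$ changes $f$ by $a(1+O(\theta))+O(b\theta)$, which must be nonnegative. If $b>1$, compare with the configuration $(-1)^{v_3}$ itself:

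$$a\ge f(\mu_F)\ge-6a_-\theta-S(\mu_F).$$

The one-site entropy bounds $S(\mu_F)$ by $Cq^{11}$. In both cases $a_-\le C\epsilon q^{11}$. Consequently $q\le2x$ and

$$a_-\le C\epsilon x^{11}. \tag{7}$$

Since $a_{\min}\le-\epsilon/5$, the state $\mu_F$ does not exist at $a_{\min}$. By Theorem 1, $\mu_L$ does not exist for $a\ge0$.

Write $A(\mu)$ and $N_4(\mu)$ for densities per site. Then $A(\mu_F)\le6\theta$ and $|A(\mu_L)-1|\le6\theta$. The set of $a$ where $\mu_F$ exists is closed. Indeed, a limit of such states is a periodic Gibbs state with small $A$. If $\mu_F$ did not exist at the limit, (c) would make every background lamellar, forcing $A$ close to 1. The set where $\mu_L$ exists is closed for the same reason.

Let $\mu,\mu'$ be periodic Gibbs states at $(a,b)$ and $(a',b')$, with the same $x$. Adding their variational inequalities gives

$$(a-a')[A(\mu)-A(\mu')]+(b-b')[N_4(\mu)-N_4(\mu')]\le0. \tag{8}$$

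With $b=b'$, this places every ferromagnetic value of $a$ at or above every lamellar one. The two closed sets cover $[a_{\min},\infty)$. They are therefore $[a_c,\infty)$ and $[a_{\min},a_c]$, for a single $a_c<0$ satisfying (7).

*(e) The magnetizations differ.* Set $a=a_c$, let $\mu$ be $\mu_F$ or $\mu_L$, and put $\delta\rho=\rho_{\mu_F}-\rho_{\mu_L}$. Call $\gamma$ *free* if it is compatible with every occurring contour.

Flipping $V(\gamma)$ maps the configurations where $\gamma$ is free bijectively onto those where it occurs. It preserves the other contours. It changes $aA+bN_4$ by an amount $U_\gamma$ with $|U_\gamma|\le Cb|\gamma|^3$. For $\Gamma$ compatible with $\gamma$, the Gibbs property gives

$$\rho_\mu(\{\gamma\}\cup\Gamma)=x^{|\gamma|}\mu\big(e^{-U_\gamma};\ \gamma\text{ free},\ \Gamma\text{ occurs}\big). \tag{9}$$

Inclusion-exclusion gives

$$\mu(\gamma\text{ free},\ \Gamma\text{ occurs})=\sum_{\Gamma'}(-1)^{\#\Gamma'}\rho_\mu(\Gamma\cup\Gamma'), \tag{10}$$

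where $\Gamma'$ runs over finite families of contours each incompatible with $\gamma$. At most $|\gamma|$ cubes have a face in $\gamma$, so $\sum_{\Gamma'}(16x)^{|\Gamma'|}\le e^{|\gamma|}$.

We first show, by a Kirkwood–Salsburg contraction, that

$$|\delta\rho(\Gamma)|\le C\epsilon(16x)^{|\Gamma|}. \tag{11}$$

For $b\ge1$ this follows from Lemma 2. Let $b<1$. With or without the factor $e^{-U_\gamma}$, the right side of (9) is at most $(2x)^{|\gamma|+|\Gamma|}$. The ratio of the two versions lies between $e^{\pm Cb|\gamma|^3}$. Dropping the factor thus causes an error of at most $Cb|\gamma|^3(2x)^{|\gamma|+|\Gamma|}$.

Subtract the equations for the two states and use (10). The finite number $\Delta=\sup_\Gamma|\delta\rho(\Gamma)|(16x)^{-|\Gamma|}$ then obeys

$$\Delta\le(e/16)^{12}\Delta+Cb,$$

which proves (11).

Next let $|\gamma|\le20$. Let $G_\gamma$ be the event that no site within $\ell^\infty$-distance one of $V(\gamma)$ is covered. Its probability is $1-O(x^{12})$. On $G_\gamma$ the contour is free and $U_\gamma=bn+O(|a|)$. Here $n=0$ for $\mu_F$, while for $\mu_L$ it is the number $n_\gamma$ in the last column of Table I.

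The flipped event $G'_\gamma$ says that $\gamma$ occurs and no other contour covers those sites. By (7),

$$\mu(G'_\gamma)=x^{|\gamma|}y^n(1+O(x^{11})). \tag{12}$$

We claim that

$$\delta\rho(\gamma)=x^{|\gamma|}(1-y^{n_\gamma})+O(\epsilon x^{|\gamma|+11}). \tag{13}$$

For $b\ge1$ this follows from (12), since $\rho_\mu(\gamma)-\mu(G'_\gamma)=O(x^{|\gamma|+12})$ by Lemma 2. For $b<1$ one has $e^{-U_\gamma}-1=O(b)$ everywhere, so (9) gives

$$x^{-|\gamma|}\rho_\mu(\gamma)=\mu(\gamma\text{ free})+y^n-1+O(bx^{11}).$$

By (10) and (11), the first term on the right differs between the two states by $O(bx^{12})$. This proves (13).

In both states, $s_0=\prod_{\gamma:0\in V(\gamma)}(1-2\cdot1_{\{\gamma\ \rm occurs\}})$. Expand this product. Families of total length at least 20 are controlled by (11), and the remaining terms by (13). Exactly two vertical boxes of two sites contain the origin, so

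$$\mu_L(s_0)-\mu_F(s_0)=4(1-y^4)x^{16}+O(\epsilon x^{20}).$$

This is positive, because $1-y^4\ge\epsilon/2$. Hence (6) is impossible, and only the eight backgrounds occur. Conditioning on the background and using (a) and (d) completes the classification.

*(f) The position of the line.* In $\mu_F$ or $\mu_L$, a crossing must have a covered corner. There are three possibilities:

- $G'_\gamma$ occurs for a unique $\gamma$ of length at most 20 covering a corner;
- a contour of length at least 22 covers a corner;
- two contours cover sites within a bounded distance of the plaquette.

By the second bound of Lemma 2, the last two cases contribute $O(x^{22}y^{1/2})$. Equation (12) and Table I give

$$N_4(\mu_F)=O(x^{22}y^{1/2}),\qquad N_4(\mu_L)=4x^{16}y^4+x^{20}(12y^6+8y^8)+O(x^{22}y^{1/2}).$$

Apply (8) at two points $b,b'$ of the coexistence line, with $\mu_F$ at one and $\mu_L$ at the other, in both orders. The difference quotient of $a_c$ then lies between two numbers of the form

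$$-\frac{N_4(\mu_L)-N_4(\mu_F)}{A(\mu_L)-A(\mu_F)},$$

whose denominators are $1+O(x^{12})$. So $a_c$ is Lipschitz in $b$, and almost everywhere

$$\frac{da_c}{db}=-4x^{16}y^4-x^{20}(12y^6+8y^8)+O(x^{22}y^{1/2}).$$

By (7), $a_c\to0$ as $b\to0$. Integration gives (3). ∎

Equation (3) can be compared with the formal tension of an isolated wall found in [5], which begins

$$(1-y^4)x^{16}+(4-2y^4-2y^6)x^{20}.$$

To this order it exceeds $|a_c|$ by $(1-y^4)^2x^{20}$. The difference is an attraction between neighboring walls, consistent with the direct jump from no walls to a full stack.

The theorems also constrain the critical behavior. At a critical end point of the type found in [3], a lamellar state coexists with the critical one. Under the hypotheses of Theorem 1 no lamellar state exists for $J_2\ge-J_1/4$. Such a point must therefore have $J_2/J_1<-1/4$ strictly, and it cannot be the transition point of the gonihedric model.

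For $J_3=0$, the CVM location $(J_1,J_2)=(0.865,-0.2176)$ in [3] is on the allowed side. The ratio $-0.249774$ obtained there from an amplitude fit is on the excluded side. The separation of the two points was also the premise of the later argument [7] that the gonihedric transition belongs to the ordinary Ising class.

In summary, lamellar order has been excluded on the gonihedric line and on its ferromagnetic side, at all temperatures when $J_3\ge0$. The gonihedric model has been shown to order ferromagnetically for all $\kappa>0$ and $\beta\ge\ln4\approx1.39$. At low temperature the ferromagnetic-lamellar transition has been proved to be unique and of first order, uniformly in the self-avoidance, and its location is given by (3). The constant $x_0$ has not been evaluated, and non-periodic states have not been classified. The existence of the critical end point and the values of its exponents remain unproved.

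---

[1] A. Cappi, P. Colangelo, G. Gonnella and A. Maritan, Nucl. Phys. B **370**, 659 (1992).

[2] G. K. Savvidy and F. J. Wegner, Nucl. Phys. B **413**, 605 (1994).

[3] E. N. M. Cirillo, G. Gonnella and A. Pelizzola, Phys. Rev. E **55**, R17 (1997); cond-mat/9612001.

[4] R. Pietig and F. J. Wegner, Nucl. Phys. B **466**, 513 (1996); hep-lat/9604013.

[5] R. Pietig and F. J. Wegner, *Low temperature expansion of the gonihedric Ising model*, hep-lat/9712002.

[6] E. N. M. Cirillo, G. Gonnella, D. A. Johnston and A. Pelizzola, Phys. Lett. A **226**, 59 (1997).

[7] E. N. M. Cirillo, G. Gonnella and A. Pelizzola, *Critical behaviour of the three-dimensional gonihedric Ising model*, cond-mat/9712278.

[8] J. Bricmont and J. Slawny, J. Stat. Phys. **54**, 89 (1989).

[9] P. Holický and M. Zahradník, *Stratified low temperature phases of stratified spin models*, mp_arc 97-616.

[10] H.-O. Georgii, *Gibbs Measures and Phase Transitions*, 2nd ed. (De Gruyter, Berlin, 2011), Chaps. 7 and 15.

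[11] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, math-ph/0610025.

[12] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).

[13] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[14] M. Biskup and R. Kotecký, math-ph/0505011; D. Hadas and R. Peled, arXiv:2206.01276.
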